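\documentclass[a4paper,12pt]{amsart}

\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,enumitem,hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{step}{Step}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{setup}[theorem]{Setup}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\ii}{^{-1}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\diam}{diam}

\title[A short proof of $\omega$ACC for 3-manifold groups]{A short proof of the ascending chain condition in 3-manifold groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

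\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bering, Heikamp, Kohav, Lazarovich and Munro that a compact $3$-manifold group has no infinite strictly ascending chain of subgroups of bounded rank.
One shortening argument for carrier graphs serves both for the hyperbolic pieces and for the graph of groups that joins them, and cusps are handled by taking a limit of Schreier graphs.
We also recover their theorem on toral relatively hyperbolic groups, and we remove the coherence and torsion hypotheses from their combination theorem.
\end{abstract}
\maketitle

\section{Introduction}

Call a group \emph{Noetherian} if all of its subgroups are finitely generated, or equivalently if all ascending chains of subgroups are eventually constant. A bound on the rank, that is, on the least number of generators, leads to a much less restrictive condition.

\begin{definition}
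A group $G$ has \emph{$\omega$ACC} if every chain $H_1\le H_2\le\dots\le G$ with $\sup_i\rank H_i<\infty$ is eventually constant.
\end{definition}

This condition was established for free groups by Takahasi~\cite{Tak} and Higman~\cite{Hig} (see also \cite{KM}), and for limit groups by Shusterman~\cite{Shu}. Chains of free subgroups were studied by Bering--Lazarovich~\cite{BL} and Kohav--Lazarovich~\cite{KL}. We give a simpler proof of the following theorem of Bering, Heikamp, Kohav, Lazarovich and Munro~\cite{BHKLM}.

\begin{theoremA}\label{thm:A}
If $M$ is a compact $3$-manifold, then $\pi_1(M)$ has $\omega$ACC.
\end{theoremA}

As in \cite{BHKLM}, geometrization and tameness reduce this to two group-theoretic statements. The first deals with the geometric pieces.

\begin{theoremA}\label{thm:B}
Let $G$ be finitely generated, torsion-free, and hyperbolic relative to finitely many Noetherian subgroups. If $H_1\le H_2\le\dots\le G$ are locally relatively quasiconvex and $\sup_i\rank H_i<\infty$, then the chain is eventually constant.
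\end{theoremA}

The second puts the pieces together.

\begin{theoremA}\label{thm:C}
Let $G$ act $k$-acylindrically and without inversions on a tree. Assume that:
\begin{itemize}
\item for some $p$, all subgroups of edge stabilizers have rank at most $p$;
\item every vertex stabilizer has $\omega$ACC.
\end{itemize}
Then $G$ has $\omega$ACC.
\end{theoremA}

These contain Theorems B and C of \cite{BHKLM}. There the peripheral and edge groups are finitely generated abelian, and the combination theorem also assumes coherence and bounded torsion. The first of those theorems is deduced from the Weidmann--Weller theory of folds in relatively hyperbolic groups~\cite{WW}. The second is proved separately, from Weidmann's accessibility theorem and rank formula~\cite{W02,W15} and Bestvina--Feighn accessibility~\cite{BF}. We use none of these results, and we do not need the coherence of $3$-manifold groups.

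A chain of finitely generated groups is eventually constant exactly when its union $H$ is finitely generated, and we work with $H$. It acts on a hyperbolic graph, either a coned-off Cayley graph or a tree. We represent each $H_i$ by a shortest carrier graph and show that a fixed element of $H$ cannot use the very long arcs of that graph. Thus $H$ is exhausted by subgroups whose carriers have boundedly many edges (Theorem~\ref{thm:bounded}). For a tree, Theorem~\ref{thm:C} follows by counting generators. For a coned-off Cayley graph, a compactness argument (Proposition~\ref{prop:limit}) both verifies the hypothesis of Theorem~\ref{thm:bounded} and turns its conclusion into finite generation.

The shortening argument is adapted from earlier work. Shortest carrier graphs go back to White~\cite{Whi}, and sequences of them are used by Biringer--Souto~\cite{BS}. Related Nielsen methods appear in \cite{W02,KW}. The closest precedents for Lemma~\ref{lem:diverge} and Section~\ref{sec:carriers} are the arguments of Kohav--Lazarovich~\cite[\S5]{KL} and Lazarovich--Munro~\cite[Theorem~B]{LM}. These concern hyperbolic groups, where there are only finitely many carriers of a given size up to translation. That finiteness fails for cusps and for JSJ trees. Our contribution is to replace it by Proposition~\ref{prop:limit} and the elementary Lemma~\ref{lem:vertex}. The blocks in the proof of Proposition~\ref{prop:limit} play the role of the essential vertices of \cite{WW}, and joining them across peripheral cosets is in the spirit of \cite{MP}. The deductions in Corollary~\ref{cor:hyp} and Section~\ref{sec:three} follow \cite{BHKLM}.

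\section{Preliminaries}

\subsection{Acylindrical actions}
Edges of graphs have length one, and all points considered are vertices. A path $\alpha$ has vertices $\alpha(0),\alpha(1),\dots$, endpoints $\alpha_-,\alpha_+$, and reverse $\alpha\ii$. We write $N_Q(Y)$ for the closed $Q$-neighborhood of $Y$. The Gromov product
\[(x|y)_w=\tfrac12\bigl(d(w,x)+d(w,y)-d(x,y)\bigr)\]
satisfies $(x|y)_w+(x|w)_y=d(w,y)$.

Let $X$ be a connected hyperbolic graph, not necessarily locally finite. Fix an integer $\delta\ge1$ such that geodesic triangles are $\delta$-slim, every geodesic from $x$ to $y$ passes within $(x|y)_w+\delta$ of $w$, and
\begin{equation}\label{eq:four}
(x|z)_w\ge\min\{(x|y)_w,(y|z)_w\}-\delta
\end{equation}
for all $w,x,y,z$. A set $Y$ is \emph{$Q$-quasiconvex} if any two of its points are joined by a geodesic in $N_Q(Y)$. In that case, with $q=Q+\delta$,
\begin{equation}\label{eq:qc}
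(y|y')_w\ge d(w,Y)-q\qquad\text{for all }y,y'\in Y,\ w\in X.
\end{equation}
We recall the usual local-to-global estimate.

\begin{lemma}\label{lem:broken}
Let $n\ge1$, $s\geq 0$ and $L>2(s+\delta)$. If $d(z_{j-1},z_j)\ge L$ for $1\le j\le n$ and $(z_{j-1}|z_{j+1})_{z_j}\le s$ for $1\le j<n$, then $d(z_0,z_n)\ge L$.
\end{lemma}

\begin{proof}
We claim that $(z_0|z_{j+1})_{z_j}\le s+\delta$. This holds for $j=1$. If it holds for $j-1$, then $(z_0|z_{j-1})_{z_j}\ge L-s-\delta>s+\delta$, and \eqref{eq:four} gives it for $j$. Hence $d(z_0,z_{j+1})\ge d(z_0,z_j)+L-2(s+\delta)\ge d(z_0,z_j)$.
\end{proof}

\begin{definition}[Acylindricity]
An action on $X$ is \emph{acylindrical} if for each $\varepsilon$ there are $R,N$ such that, whenever $d(x,y)\ge R$, at most $N$ elements move both $x$ and $y$ by at most $\varepsilon$. An action on a tree is \emph{$k$-acylindrical} if only the identity fixes a segment of length $k+1$ pointwise.
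\end{definition}

\begin{setup}\label{setup}
A group $H$ acts on a connected hyperbolic graph $X$ with base vertex $o$. Either $X$ is a tree and the action is $k$-acylindrical, or $H$ is torsion-free and the action is acylindrical.
\end{setup}

A geodesic $\alpha$ is a \emph{normal} to $Y$ if $d(\alpha(u),Y)=u$ for all $u$.

\begin{lemma}[Normals diverge]\label{lem:diverge}
In Setup~\ref{setup}, for each $Q$ there is an integer $t\ge2$ with the following property. Let $Y$ be a $Q$-quasiconvex set spanning a connected subgraph, and let $\alpha,\beta$ be normals to $Y$ of length at least $t$. Suppose that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $d(\alpha(t),\beta(t))\ge t$, or
\item $\beta=a\alpha$ for some $1\neq a\in H$ with $aY=Y$.
\end{enumerate}
Then $(\alpha_+|\beta_+)_{\alpha_-}<t$.
\end{lemma}

\begin{proof}
In the tree case take $t=k+2$. If $(\alpha_+|\beta_+)_{\alpha_-}\ge t$, then $\alpha$ and $\beta$ share their first $t$ edges, which excludes both (a) and (b).

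In the other case put $q=Q+\delta$, $D=2q+\delta$ and $\varepsilon=3D+4\delta$. We first show that for every integer $u>\varepsilon$, any two normals of length at least $u$ satisfy
\begin{equation}\label{eq:fellow}
(\alpha_+|\beta_+)_{\alpha_-}\ge u\quad\Longrightarrow\quad d(\alpha_-,\beta_-)\le\varepsilon\ \text{ and }\ d(\alpha(u),\beta(u))\le\varepsilon.
\end{equation}
Write $x=\alpha_-$ and $x'=\beta_-$. By \eqref{eq:qc} with $w=\alpha_+$ and $w=\beta_+$, both $(\alpha_+|x')_x$ and $(\beta_+|x)_{x'}$ are at most $q$. Then \eqref{eq:four} gives $(\beta_+|x')_x\le q+\delta$, so $d(x,x')\le D$. The products
\[(\alpha(u)|\alpha_+)_x,\qquad(\alpha_+|\beta_+)_x,\qquad(\beta_+|\beta(u))_x\]
are therefore all at least $u-D$. Hence $(\alpha(u)|\beta(u))_x\ge u-D-2\delta$. Since $d(x,\beta(u))\le u+D$, this proves \eqref{eq:fellow}.

Choose integer acylindricity constants $R>\varepsilon$ and $N$ for $\varepsilon$, and an integer $t\ge R+N\varepsilon$. Suppose $(\alpha_+|\beta_+)_{\alpha_-}\ge t$. By \eqref{eq:fellow} we have $d(\alpha(t),\beta(t))\le\varepsilon<t$, so we are in case (b). For $0\le j\le N$ the element $a^j$ moves $\alpha(t)$ by at most $N\varepsilon$, whence $(\alpha(t)|a^j\alpha(t))_{\alpha_-}\ge R$. Applying \eqref{eq:fellow} to $\alpha|_{[0,t]}$ and its $a^j$-translate, we see that $a^j$ moves both $\alpha(0)$ and $\alpha(R)$ by at most $\varepsilon$. So two of these $N+1$ powers coincide. This is impossible, since $H$ is torsion-free.
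\end{proof}

\subsection{Relatively hyperbolic groups}\label{sub:relhyp}
Let $G$ have a finite symmetric generating set $S$, with word metric $d_S$, and let $G$ be hyperbolic relative to a finite family $\bbP$. Put $\Sigma=S\cup\bigcup_{P\in\bbP}P$.

\begin{definition}[Coned-off graph]
The graph $X$ is obtained from the Cayley graph of $(G,S)$ by subdividing each edge once and adding, for each coset $gP$ with $P\in\bbP$, a \emph{cone vertex} adjacent to all elements of $gP$. We use the same letter for a cone vertex and its coset.
\end{definition}

Because of the subdivision, the metric of $X$ restricts on $G$ to twice the word metric of $\Sigma$. We use two standard facts.
\begin{itemize}
\item $X$ is hyperbolic and \emph{fine}: each edge lies in only finitely many embedded cycles of any given length \cite{Bow,Hru}.
\item The action of $G$ on $X$ is acylindrical. This is \cite[Proposition~5.2]{Osin16}, stated there for the word metric of $\Sigma$.
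\end{itemize}

The next lemma is the familiar fact that a large angle forces a geodesic through a vertex; compare \cite{Dah}.

\begin{lemma}[Large angles]\label{lem:angle}
There is $\theta>0$ such that, if $\alpha,\beta$ are geodesics of positive length starting at a cone vertex $c$ and $d_S(\alpha(1),\beta(1))>\theta$, then $\alpha\ii\beta$ is a geodesic.
\end{lemma}

\begin{proof}
Suppose $\alpha\ii\beta$ is not a geodesic. Then a geodesic $\gamma$ from $\alpha_+$ to $\beta_+$ avoids $c$. Let $x=\alpha(\delta+1)$, or $x=\alpha_+$ if $\alpha$ is too short. A path of length at most $\delta$ avoiding $c$ joins $x$ to some $x'\in\beta\cup\gamma$. Define $y\in\beta$ and $y'\in\alpha\cup\gamma$ symmetrically. Both $x'$ and $y'$ are within $2\delta+1$ of $c$. If $x'\in\beta$, follow $\beta$ back from $x'$ to $\beta(1)$, and do likewise if $y'\in\alpha$. Otherwise join $x'$ to $y'$ along $\gamma$. In each case we get a path of length at most $8\delta+2$ from $\alpha(1)$ to $\beta(1)$ avoiding $c$. So these two vertices are equal or lie on an embedded cycle of length at most $8\delta+4$. By fineness there are finitely many $G$-orbits of such cycles, which bounds $d_S(\alpha(1),\beta(1))$.
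\end{proof}

For $x\ne c$, let $\pi_c(x)\subseteq c$ be the set of vertices $\alpha(1)$, where $\alpha$ is a geodesic from $c$ to $x$. If $x,y$ are joined by a path avoiding $c$ of length at most $\ell$, where $\ell\ge1$, then
\begin{equation}\label{eq:lip}
\diam_S\bigl(\pi_c(x)\cup\pi_c(y)\bigr)\le\theta\ell.
\end{equation}
For $\ell=1$ this follows from Lemma~\ref{lem:angle}, and in general from the triangle inequality. For distinct $x,y\in G$ we may take $\ell=2d_S(x,y)$.

\subsection{Relatively quasiconvex subgroups}

\begin{definition}[Relative quasiconvexity \cite{Osin06}]
A subgroup $A\le G$ is \emph{relatively quasiconvex} if the elements of $G$ that lie on geodesics of $X$ with endpoints in $A$ are at bounded $d_S$-distance from $A$. A subgroup is \emph{locally relatively quasiconvex} if all its finitely generated subgroups are relatively quasiconvex.
\end{definition}

\begin{lemma}\label{lem:block}
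Let $B\subseteq G$ be a finite union of cosets $Ag$ of a relatively quasiconvex subgroup $A$. There is $\kappa$ such that every geodesic $\gamma$ of $X$ with endpoints in $N_1(B)$ satisfies:
\begin{enumerate}
\item $\gamma\subseteq N_\kappa(B)$;
\item if $\gamma$ has positive length and starts at a cone vertex $c$, then $d_S(\gamma(1),B\cap c)\le\kappa$.
\end{enumerate}
The same $\kappa$ works for all left translates of $B$.
\end{lemma}

\begin{proof}
The set $N_1(B)$ is at finite Hausdorff distance from the quasiconvex set $A$, which gives (1).

There are finitely many $A$-orbits of cone vertices in $N_1(B)$, so in (2) we may fix $c$. Fix also $u_0\in\pi_c(1)$. By \eqref{eq:lip}, the vertex $\gamma(1)$ is at bounded $d_S$-distance from some $u\in\pi_c(a)$ with $a\in A$. By Lemma~\ref{lem:angle}, either $d_S(u,u_0)\le\theta$ or $u$ lies on a geodesic from $1$ to $a$. In both cases $d_S(u,A)$ is bounded. Thus the possible vertices $\gamma(1)$ lie in finitely many $A$-orbits. An element of $A$ that takes one point of the coset $c$ to another preserves $c$, and hence preserves the nonempty set $B\cap c$. So $d_S(\gamma(1),B\cap c)$ takes finitely many values.

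The last assertion holds because $G$ preserves both metrics.
\end{proof}

\section{Shortest carrier graphs}\label{sec:carriers}

Throughout this section we assume Setup~\ref{setup}.

\begin{definition}[Carrier]
A \emph{carrier} of $K\le H$ is a connected graph $C$ on which $K$ acts freely, without inversions and with finite quotient, together with a $K$-equivariant map $f$ from the vertices of $C$ to those of $X$ that sends adjacent vertices to adjacent or equal vertices. Its \emph{size} is the number of edges of $K\backslash C$. It is \emph{based} if its \emph{image} $f(C)$ contains $o$.
\end{definition}

A group with a carrier is a quotient of $\pi_1(K\backslash C)$, so it is finitely generated. Conversely, if $K$ has $r$ generators, then a subdivision of its Cayley graph is a based carrier with first Betti number $b_1(K\backslash C)=r$.

\begin{theorem}\label{thm:bounded}
Let $H$ be the union of a chain $H_1\le H_2\le\dots$ with $\rank H_i\le r$. Suppose that:
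\begin{itemize}
\item[\textup{(Q)}] for every $m$, the images of all carriers of size at most $m$ of subgroups of $H$ are uniformly quasiconvex.
\end{itemize}
Then $H$ is the union of an ascending chain of subgroups that have based carriers of uniformly bounded size.
\end{theorem}

\begin{proof}
Among the based carriers of $H_i$ whose quotient has $b_1\le r$, choose one of least size. Call it $(C_i,f)$, and choose $v_i\in C_i$ with $f(v_i)=o$. By minimality, only the image of $v_i$ can have degree one in $H_i\backslash C_i$. Cut this finite graph at that vertex and at all vertices of degree at least three. By an Euler characteristic count, there are at most $3r$ resulting paths. We call these paths, and their lifts to $C_i$, \emph{arcs}.

After passing to a subsequence, we can number the arcs of the quotients so that each has length either constant or tending to infinity with $i$. Call these arcs, and their lifts, \emph{short} and \emph{long} respectively. A \emph{piece} is a component of what remains of $C_i$ when the interiors of the long arcs are deleted. Each piece is a carrier of its stabilizer in $H_i$, of size bounded independently of $i$. By (Q), the images of all pieces are $Q$-quasiconvex for a single $Q$. Put $q=Q+\delta$ and take $t$ from Lemma~\ref{lem:diverge}.

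Let $K_i\le H_i$ be the stabilizer of the piece containing $v_i$. We will show that each $h\in H$ lies in $K_i$ for all large $i$. Since the $K_i$ are finitely generated, a subsequence of them is then the required chain.

Fix $h\in H$ and
\[L>\max\{d(o,ho),\ 2t+q+6\delta\}.\]
Let $i$ be so large that $h\in H_i$ and all long arcs have length at least $L$.

\begin{step}
Let $\sigma$ be a subpath of an arc of $C_i$ with $\len(\sigma)\ge2$. If $p=p_1\sigma p_2$ is a path such that $p_1,p_2$ contain no translate of an edge of $\sigma$, then $d(f(p_-),f(p_+))\ge\len(\sigma)$.
\end{step}

Suppose not. Attach to $C_i$ a new path $\tau$ from $p_-$ to $p_+$, with $1\le\len(\tau)<\len(\sigma)$, and map it onto a geodesic. Do this equivariantly, with one copy of $\tau$ for each element of $H_i$, and delete the interiors of all translates of $\sigma$. The new graph contains $v_i$. It is connected, because $p_1\ii\tau p_2\ii$ joins the endpoints of $\sigma$. Its quotient has the same Euler characteristic as before and fewer edges, contradicting minimality.

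\medskip

Now take an embedded path in $C_i$ from $v_i$ to $hv_i$. Let $e_1,\dots,e_n$ be the oriented long arcs that it crosses, in order, so that $e_j$ runs from a piece $Z_{j-1}$ to a piece $Z_j$. Put $Y_j=f(Z_j)$, and let $x_j\in Y_{j-1}$ and $y_j\in Y_j$ be the endpoints of $f(e_j)$.

\begin{step}
We have $d(Y_{j-1},Y_j)\ge L$ for $1\le j\le n$, and $(x_j|y_{j+1})_{y_j}<t$ for $1\le j<n$.
\end{step}

Step 1, with $\sigma=e_j$ and arbitrary $p_1\subseteq Z_{j-1}$, $p_2\subseteq Z_j$, gives $d(Y_{j-1},Y_j)=\len(e_j)\ge L$. In particular, $\alpha=f(e_j\ii)$ and $\beta=f(e_{j+1})$ are normals to $Y_j$.

If $e_{j+1}=ae_j\ii$ for some $a\in H_i$, then $aZ_j=Z_j$, and $a\ne1$ because our path is embedded. Otherwise, since $L\ge2t$, none of the first $t$ edges of $e_{j+1}$ is a translate of one of the last $t$ edges of $e_j$. Taking the latter as $\sigma$ in Step 1 gives $d(\alpha(t),\beta(t))\ge t$. In both cases Lemma~\ref{lem:diverge} applies.

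\begin{step}
We have $n=0$, and so $h\in K_i$.
\end{step}

Suppose $n\ge1$. Put $z_0=o$, $z_n=ho$, and $z_j=y_j$ for $0<j<n$, so that $z_j\in Y_j$ for all $j$. For $0<j<n$, Step 2 and \eqref{eq:qc} show that $(x_j|z_{j-1})_{z_j}$ and $(z_{j+1}|y_{j+1})_{z_j}$ are at least $L-q$. Using \eqref{eq:four} twice, we obtain
\[t>(x_j|y_{j+1})_{z_j}\ge\min\{L-q,\ (z_{j-1}|z_{j+1})_{z_j}\}-2\delta.\]
Hence $(z_{j-1}|z_{j+1})_{z_j}<t+2\delta$. Lemma~\ref{lem:broken} now gives $d(o,ho)\ge L$, contrary to the choice of $L$.
\end{proof}

\section{Ascending chains in relatively hyperbolic groups}

Let $(G,\bbP)$ be as in Theorem~\ref{thm:B}. We use the notation of Section~\ref{sub:relhyp}, with base vertex $o=1$.

\begin{proposition}\label{prop:limit}
Let $H\le G$ be locally relatively quasiconvex. Let $K_1,K_2,\ldots\le H$ have carriers of uniformly bounded size, with images $Y_1,Y_2,\ldots\subseteq X$.
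\begin{enumerate}
\item Some subsequence of the $Y_i$ is uniformly quasiconvex.
\item If the carriers are based and $K_1\le K_2\le\dots$, then $\bigcup_iK_i$ is finitely generated.
\end{enumerate}
\end{proposition}

\begin{proof}
\setcounter{step}{0}
In both parts we may pass to subsequences. Put $V_i=Y_i\cap G$. Every edge of $X$ has exactly one endpoint in $G$. Ignoring the trivial case where $Y_i$ is a single vertex outside $G$, we therefore have $Y_i\subseteq N_1(V_i)$. Moreover, any two elements of $V_i$ are connected within $V_i$ by steps $g\mapsto gs$ with $s\in\Sigma$. We may assume that
\[V_i=K_ig_{i,1}\sqcup\dots\sqcup K_ig_{i,m}\]
with $m$ independent of $i$, and in (2) that $g_{i,1}=1$.

Let $\Delta_i$ be the part of the Schreier graph of $K_i$ spanned by these cosets. Its vertices are $1,\dots,m$, and it has an edge $(j,s,l)$ from $j$ to $l$ with label $s\in\Sigma$ whenever $K_ig_{i,j}s=K_ig_{i,l}$. The label of a path is the product in $G$ of the labels of its edges. By a diagonal argument, we may assume that each triple $(j,s,l)$ is an edge either for all large $i$ or for only finitely many $i$. Let $\Delta$ be the graph on $1,\dots,m$ whose edges are the triples of the first kind. Balls for $d_S$ are finite, so after discarding finitely many terms there are $1\le R_i\to\infty$ such that $\Delta_i$ and $\Delta$ have the same edges with $d_S(1,s)\le R_i$.

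Let $\Lambda_j\subseteq G$ be the set of labels of paths in $\Delta$ starting at $j$, and let $A_j$ be the group of labels of closed paths at $j$. Sorting paths by their endpoint shows that $\Lambda_j$ is a finite union of cosets $A_jg$.

\begin{step}
Each $A_j$ is finitely generated, and $\Delta\subseteq\Delta_i$ for large $i$.
\end{step}

Each $\Delta_i$ has the following closure property, and hence so does $\Delta$: if a path from $j$ to $l$ has label $s\in\Sigma$, then $(j,s,l)$ is an edge. So for $P\in\bbP$, the elements of $P$ that label edges of $\Delta$ from $j$ to $j$ form a subgroup. It is finitely generated, since $P$ is Noetherian. The elements of $P$ that label edges from $j$ to $l$, if there are any, form a single coset of this subgroup. As $S$ and $\bbP$ are finite, there is a finite subgraph $\Delta^0\subseteq\Delta$ such that every edge of $\Delta$ has the same endpoints and label as a path in $\Delta^0$. Thus $A_j$ is a quotient of $\pi_1(\Delta^0,j)$. By the closure property, $\Delta\subseteq\Delta_i$ as soon as $\Delta^0\subseteq\Delta_i$.

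\medskip

Assume from now on that $\Delta\subseteq\Delta_i$ for all $i$. Consider the equivalence relation on $V_i$ generated by $g\sim gs$, where $g\in K_ig_{i,j}$ and $(j,s,l)$ is an edge of $\Delta$. Call its classes \emph{blocks}. By the choice of $R_i$, if $g,g'\in V_i$ lie in different blocks, then
\begin{equation}\label{eq:separated}
g\ii g'\in\Sigma\quad\Longrightarrow\quad d_S(g,g')>R_i.
\end{equation}
The block of $g\in K_ig_{i,j}$ is $g\Lambda_j$. This is a finite union of right cosets of $gA_jg\ii$, which is a finitely generated subgroup of $K_i\le H$ and hence relatively quasiconvex. So Lemma~\ref{lem:block} applies to every block. All blocks are translates of $\Lambda_1,\dots,\Lambda_m$, so one constant $\kappa$ works for all blocks and all $i$. Discard the finitely many $i$ with $R_i\le2\kappa+\theta$.

\begin{step}
Each $V_i$ is $\kappa$-quasiconvex. If $y,y'\in V_i$ lie in different blocks, then $R_i-2\kappa\le2\theta\,d_S(y,y')$.
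\end{step}

Let $y,y'\in V_i$. By \eqref{eq:separated}, a step $g\mapsto gs$ between different blocks has $s\notin S$, so it stays in a peripheral coset. Hence there is a sequence
\[y\in B_0,\ c_1,\ B_1,\ \dots,\ c_n,\ B_n\ni y'\]
of blocks and cone vertices in which the coset $c_j$ meets both $B_{j-1}$ and $B_j$. Take $n$ minimal, so that $B_{j-1}\ne B_j$ and $c_j\ne c_{j+1}$. Put $c_0=y$ and $c_{n+1}=y'$, and let $\gamma_j$ be a geodesic from $c_j$ to $c_{j+1}$. Its endpoints lie in $N_1(B_j)$, so $\gamma_j\subseteq N_\kappa(V_i)$.

For $1\le j\le n$, let $u_j$ and $u_j'$ be the neighbors of $c_j$ on $\gamma_{j-1}$ and $\gamma_j$. By Lemma~\ref{lem:block}, they are within $d_S$-distance $\kappa$ of $B_{j-1}\cap c_j$ and $B_j\cap c_j$ respectively. So \eqref{eq:separated} gives
\[d_S(u_j,u_j')>R_i-2\kappa>\theta.\]
By Lemma~\ref{lem:angle} and induction on $j$, each concatenation $\gamma_0\gamma_1\cdots\gamma_j$ is a geodesic. This proves the first assertion. If $n\ge1$, it also shows that $u_1\in\pi_{c_1}(y)$ and $u_1'\in\pi_{c_1}(y')$, and the second assertion follows from \eqref{eq:lip}.

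\medskip

Since $V_i\subseteq Y_i\subseteq N_1(V_i)$, Step 2 proves (1). In (2) we have $A_1\le K_i$ for all $i$. Conversely, let $h\in\bigcup_iK_i$. For large $i$ we have $h\in K_i\subseteq V_i$, and by Step 2 the elements $1$ and $h$ lie in the same block. So $h$ labels a path in $\Delta\subseteq\Delta_i$ starting at the vertex $1$. This path is closed, because $K_ih=K_i$. Therefore $\bigcup_iK_i=A_1$, which is finitely generated by Step 1.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The union $H=\bigcup_iH_i$ is locally relatively quasiconvex, and its action on $X$ satisfies Setup~\ref{setup}. If (Q) failed, there would be carriers of bounded size such that the $i$th has an image that is not $i$-quasiconvex. Proposition~\ref{prop:limit}(1) rules this out. So Theorem~\ref{thm:bounded} applies, and $H$ is finitely generated by Proposition~\ref{prop:limit}(2).
\end{proof}

\begin{corollary}\label{cor:hyp}
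The fundamental group $G$ of an orientable, complete hyperbolic $3$-manifold of finite volume has $\omega$ACC.
\end{corollary}

\begin{proof}
The group $G$ is torsion-free and hyperbolic relative to its cusp subgroups, which are copies of $\bbZ^2$. Its geometrically finite subgroups are relatively quasiconvex \cite[Corollary~1.3]{Hru}. Let $H$ be the union of a chain of bounded rank. If all finitely generated subgroups of $H$ are geometrically finite, then Theorem~\ref{thm:B} applies.

Otherwise we use the following consequence of tameness \cite{Agol,CG} and the covering theorem \cite{Can}: a finitely generated, geometrically infinite subgroup of $G$ contains a virtual fiber group (see \cite[\S4.1]{AFW}). Thus $H$ contains a finitely generated group $F$ that is normal in a finite-index subgroup $G'\le G$, with $G'/F\cong\bbZ$. Then $(H\cap G')/F$ is cyclic, so $H\cap G'$ is finitely generated, and so is $H$.
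\end{proof}

\section{Ascending chains in acylindrical graphs of groups}

Let $G$ act on a tree $T$ as in Theorem~\ref{thm:C}, and fix a base vertex $o$. We use the following standard fact \cite[\S I.5.4]{Serre}.

\begin{observation}\label{obs:generate}
A group that acts without inversions on a connected graph, with at most $n$ orbits of edges, is generated by at most $n+1$ vertex stabilizers and $n$ further elements.
\end{observation}

\begin{lemma}\label{lem:vertex}
If $K\le G$ has a carrier $(C,f)$ of size at most $m$, then the stabilizer $K_v$ of any vertex $v\in T$ has rank at most $(2m+1)p+2m$.
\end{lemma}

\begin{proof}
For each component $U$ of $T-v$ that meets $f(C)$, collapse the subgraph of $C$ spanned by $f\ii(U)$ to a single vertex. The result is a connected graph $W$ on which $K_v$ acts without inversions. Every edge of $W$ comes from an oriented edge of $C$ that starts in $f\ii(v)$. An element of $K$ taking one such oriented edge to another fixes $v$, so $W$ has at most $2m$ orbits of edges under $K_v$.

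The vertices in $f\ii(v)$ have trivial stabilizers. The stabilizer of the vertex coming from $U$ fixes the edge of $T$ from $v$ to $U$, so it has rank at most $p$. Now apply Observation~\ref{obs:generate}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $H\le G$ be the union of a chain of bounded rank. The image of a carrier spans a subtree, so (Q) holds. By Theorem~\ref{thm:bounded}, $H$ is the union of a chain $K_1\le K_2\le\dots$ of groups with based carriers of size at most some $m$.

For each vertex $v$, the chain $(K_i)_v\le G_v$ has bounded rank by Lemma~\ref{lem:vertex}. Since $G_v$ has $\omega$ACC, its union $H_v$ is finitely generated.

The convex hull $T_i$ of $K_io$ lies in the subtree spanned by the image of the carrier, so it has at most $m$ orbits of edges under $K_i$. The increasing union $\bigcup_iT_i$ is therefore an $H$-invariant tree with at most $m$ orbits of edges under $H$. By Observation~\ref{obs:generate}, $H$ is finitely generated.
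\end{proof}

\section{Three-manifold groups}\label{sec:three}

Clearly $\omega$ACC passes to subgroups. We need two more permanence properties.

\begin{lemma}\label{lem:extension}
A group $G$ has $\omega$ACC in each of the following cases:
\begin{enumerate}
\item some finite-index subgroup $G'\le G$ has $\omega$ACC;
\item $G/N$ has $\omega$ACC for some Noetherian normal subgroup $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H$ be the union of a chain with $\rank H_i\le r$. In (1), the groups $H_i\cap G'$ have rank at most $r[G:G']$. So $H\cap G'$ is finitely generated, and it has finite index in $H$. In (2), both $H\cap N$ and the image of $H$ in $G/N$ are finitely generated. In either case $H$ is finitely generated.
\end{proof}

\begin{corollary}\label{cor:seifert}
The fundamental group of a compact Seifert fibered manifold has $\omega$ACC.
\end{corollary}

\begin{proof}
Modulo a cyclic normal subgroup, such a group is virtually the fundamental group of a compact orientable surface \cite{Scott}. A surface group of this kind is either finitely generated abelian, or torsion-free, hyperbolic and locally quasiconvex. In the second case it has $\omega$ACC by Theorem~\ref{thm:B} with $\bbP=\emptyset$. Lemma~\ref{lem:extension} completes the proof.
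\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
A manifold with boundary is a retract of its double, so we may assume that $M$ is closed. By Lemma~\ref{lem:extension} we may assume that it is orientable. The prime decomposition writes $\pi_1(M)$ as a free product of infinite cyclic groups and fundamental groups of closed, orientable, irreducible $3$-manifolds. By Theorem~\ref{thm:C} with $k=p=0$, we may assume that $M$ is irreducible.

If $M$ is finitely covered by a torus bundle, then $\pi_1(M)$ is virtually polycyclic, hence Noetherian. Otherwise the JSJ splitting of $\pi_1(M)$ is $4$-acylindrical \cite[Lemma~2.4]{WZ}. Its edge groups are copies of $\bbZ^2$. By Perelman's geometrization theorem (see \cite[Chapter~1]{AFW}), each piece is Seifert fibered or has a complete hyperbolic metric of finite volume on its interior. So the vertex groups have $\omega$ACC by Corollaries~\ref{cor:hyp} and~\ref{cor:seifert}, and Theorem~\ref{thm:C} applies with $k=4$ and $p=2$.
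\end{proof}

\end{document}
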